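\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teoo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\M{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\re{\operatorname{Re}}

\begin{document}

\title{\bf Exact Thompson-type formulae and Horn's problem for unitary orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thompson's formula $e^{iX}e^{iY}=e^{i(UXU^*+VYV^*)}$ for Hermitian matrices is known to extend to embeddable II$_1$ factors as a limit. The limit appears because Horn's inequalities only see spectral distributions, which do not determine unitary orbits. We prove that this obstacle disappears when the inequalities are strict: if three \emph{prescribed} Hermitian elements $a,b,c$ of any finite factor satisfy them strictly, then $c=uau^*+vbv^*$ for some unitaries $u,v$ of the factor. We deduce that in an embeddable II$_1$ factor Thompson's formula holds exactly on an open dense set of pairs. For compact operators, we show that the exact formula can fail.
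\end{abstract}

\tableofcontents

\section{Introduction}

R.~C.~Thompson \cite{T} showed in 1986 that the product $e^{iX}e^{iY}$, for Hermitian matrices $X$ and $Y$, has a logarithm of the form $i(UXU^*+VYV^*)$ with $U$ and $V$ unitary. His argument needs Horn's description \cite{H} of the eigenvalues of a sum, which became a theorem through the work of Klyachko \cite{Kl} and of Knutson and Tao \cite{KT}. That description was carried to the ultrapower of the hyperfinite factor in \cite{BL}, and to compact operators in \cite{BLT}. Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} then proved that Horn's inequalities hold in every finite factor.

Antezana, Larotonda and Varela \cite{ALV} studied the identity
\begin{equation}\label{exact}
e^{ia}e^{ib}=e^{i(uau^*+vbv^*)}
\end{equation}
in infinite dimensions. In an embeddable II$_1$ factor they obtained the left side as a limit of expressions like the right side. For compact operators they obtained \eqref{exact} after replacing $a,b$ by $waw^*,wbw^*$ for an isometry $w$, and they left open whether $w$ is needed. Both qualifications come from the fact that unitary orbits are not closed. The versions of Horn's theorem just quoted produce \emph{some} operators with given spectral data. They do not decide whether a given $c$ is the sum of a conjugate of a given $a$ and a conjugate of a given $b$. In a II$_1$ factor this can fail even if all of Horn's inequalities hold, since operators with the same distribution may generate very different abelian subalgebras.

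Our main result, Theorem \ref{main}, says that such obstructions vanish as soon as the inequalities hold with some room to spare. In any finite factor, embeddable or not, three Hermitian elements which satisfy Horn's inequalities strictly admit unitaries $u_j$ with
$$
u_1a_1u_1^*+u_2a_2u_2^*+u_3a_3u_3^*=0,\qquad \|u_j-1\|_2\le C\,\|a_1+a_2+a_3\|_2^{1/4}.
$$
Nothing is assumed about the algebras that the $a_j$ generate. The constant does not depend on the factor, so for matrices the estimate is independent of the dimension. Exact solutions of other equations in II$_1$ factors have been constructed iteratively, for instance for the Schur--Horn problem \cite{Ra} and for unitary commutators \cite{WWZ}. We argue instead by minimizing the error and counting dimensions in its second variation. The geometric picture is that of Kirwan's Morse theory for moment maps \cite{Ki} and of Belkale's tangent space proof of Horn's conjecture \cite{Be}. The minimizer is supplied by the principle of Borwein and Preiss \cite{BP}.

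The paper is arranged as follows. Section \ref{pre} collects notation and standard tools. Section \ref{compact} answers the question of \cite{ALV}: the isometry cannot be removed, even if $b$ has rank one. Section \ref{orbits} contains the main theorem. In Section \ref{finite} we prove that in an embeddable II$_1$ factor \eqref{exact} holds on a strongly open and dense subset of each ball of radius $K>\pi/2$ (Theorem \ref{generic}). We also prove it, in every II$_1$ factor, for operators whose distributions are sufficiently spread out (Corollary \ref{wide}). These results lie outside the neighborhood of the origin where formulae of this type come from the Kashiwara--Vergne method \cite{Ro}. We do not prove \eqref{exact} for \emph{every} pair in a II$_1$ factor, and we do not know whether that is true. An appendix states the results on Horn's problem that we use.

\section{Preliminaries}\label{pre}

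We write $[x,y]=xy-yx$, and $E_a(\Omega)$ for the spectral projections of a normal operator $a$. The eigenvalues of a Hermitian matrix $A$ are $\la_1(A)\ge\dots\ge\la_n(A)$. We shall use the matrix formula in the following form.

\begin{teoo}[Thompson \cite{T}]
For Hermitian $n\times n$ matrices $X,Y$ there are unitary matrices $U,V$ with $e^{iX}e^{iY}=e^{i(UXU^*+VYV^*)}$.
\end{teoo}

If $b\ge s+d$ and $c\le s$ are Hermitian operators and $d>0$, the formula $x=\int_0^\infty e^{-tb}(bx-xc)e^{tc}\,dt$ gives
\begin{equation}\label{sylv}
\|x\|\le d^{-1}\|bx-xc\|.
\end{equation}
In particular, $\|faf'\|\le\|[e,a]\|/d$ whenever $f,f'$ are spectral projections of a Hermitian $e$ for two half-lines at distance $d$.

\subsection{Some preliminaries on finite factors}

Let $\M$ be a finite factor with normalized trace $\tau$, and let $\|x\|_2=\tau(x^*x)^{1/2}$. The unitary group of $\M$ is complete for this norm. A normal element $a$ has a distribution $\mu_a=\tau\circ E_a$. If $a$ is Hermitian, its eigenvalue function $\la_a$ is the non-increasing right continuous function on $[0,1)$ with distribution $\mu_a$. We put $\la_a(t)=\la_a(0)$ for $t<0$. The minimax principle says that, for a projection $f\neq0$,
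\begin{equation}\label{minmax}
faf\ge sf\quad\Longrightarrow\quad \la_a(t)\ge s\ \text{ for all }t<\tau(f).
\end{equation}
In a II$_1$ factor every normal element lies in a diffuse abelian von Neumann subalgebra.

Put $\cN=\M\,\overline\otimes\,\M^{\rm op}$, with trace $\hat\tau=\tau\otimes\tau$. Since $\M$ is a factor, the algebraic tensor product $\M\odot\M^{\rm op}$ acts faithfully on $L^2(\M)$ by left and right multiplication. The spatial norm is the smallest C$^*$-norm on this algebra (see \cite[Section IV.4]{Ta} for both facts). We therefore have the following.

\begin{lem}\label{coarse}
A matrix over $\M\odot\M^{\rm op}$ which acts as a positive operator on a direct sum of copies of $L^2(\M)$ is positive as a matrix over $\cN$.
\end{lem}

A II$_1$ factor is \emph{embeddable} if it embeds in an ultrapower of the hyperfinite factor $\cR$. In that case, any Hermitian $a,b$ in it, or in one of its corners, have \emph{matricial approximations}. These are Hermitian matrices $A_k,B_k$ with $\|A_k\|\le\|a\|$ and $\|B_k\|\le\|b\|$, whose normalized mixed moments converge to those of $a,b$; see \cite[Theorem 2.1]{ALV}.

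\section{The exact formula fails for compact operators}\label{compact}

\begin{teo}
There are compact Hermitian operators $x$ and $y$, with $y$ of rank one, such that $e^{ix}e^{iy}\ne e^{i(uxu^*+vyv^*)}$ for all unitaries $u,v$.
\end{teo}

\begin{proof}
Let $x$ be diagonal on $\ell^2$, with entries $\alpha_0=2\pi$ and $\alpha_k=2^{-k}$ for $k\ge1$. Let $y$ be the projection onto a unit vector $\zeta$ with no zero coordinate, and put $w=e^{ix}e^{iy}$. If $w\xi=e^{i\theta}\xi$ with $\xi\neq0$, then
$$
(e^{i(\theta-\alpha_k)}-1)\,\xi_k=(e^i-1)\langle\xi,\zeta\rangle\,\zeta_k\qquad(k\ge0).
$$
If $\langle\xi,\zeta\rangle=0$, then $\xi$ has exactly one non-zero coordinate, which is absurd. Hence no $e^{i\alpha_k}$ is an eigenvalue of $w$, all eigenvalues are simple, and they satisfy
$$
\sum_k|\zeta_k|^2\cot\frac{\theta-\alpha_k}{2}=\cot\frac12 .
$$
The left side is strictly decreasing on each interval $(\alpha_{k+1},\alpha_k)$. So $w$ has at most $k$ eigenvalues with argument in $[\alpha_k,2\pi]$.

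Suppose that $w=e^{iz}$ with $z=uxu^*+vyv^*$, and let $z_0\ge z_1\ge\dots$ be the positive eigenvalues of $z$. By interlacing, $2\pi\le z_0\le2\pi+1$ and $\alpha_k\le z_k\le\alpha_{k-1}$ for $k\geq 1$. Moreover $z_0>2\pi$, because $1$ is not an eigenvalue of $w$. For large $k$, the $k+1$ numbers $z_0-2\pi,z_1,\dots,z_k$ lie in $[\alpha_k,2\pi]$. They are arguments of eigenvalues of $w$ with orthogonal eigenvectors, a contradiction.
\end{proof}

\section{Horn's problem for unitary orbits in a finite factor}\label{orbits}

Horn triples $(I_1,I_2,I_3)$, consisting of $r$-element subsets of $\{1,\dots,n\}$, are defined in Appendix \ref{app}. Given $\eps\in(0,1)$, we say that Hermitian elements $a_1,a_2,a_3$ of a finite factor form an \emph{$\eps$-strict triple} if $\tau(a_1+a_2+a_3)=0$ and
\begin{equation}\label{strict}
\frac1r\sum_{j=1}^3\sum_{i\in I_j}\la_{\pm a_j}\Big(\frac in-\eps\Big)\le-\eps
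\end{equation}
for both choices of the common sign, and for every Horn triple with $n\ge1/\eps$ and $r\le n/2$. A triple is \emph{strict} if it is $\eps$-strict for some $\eps$. This depends only on the three distributions. Horn's inequalities correspond to $\eps=0$, and those with $r>n/2$ are accounted for by the change of sign. The shift in the argument matters only when a spectrum has gaps.

\begin{teo}\label{main}
Let $(a_1,a_2,a_3)$ be an $\eps$-strict triple in a finite factor $\M$. Then there are unitaries $u_1,u_2,u_3\in\M$ such that
$$
\sum_{j=1}^3u_ja_ju_j^*=0\qquad\text{and}\qquad\|u_j-1\|_2\le C\,\|a_1+a_2+a_3\|_2^{1/4},
$$
where $C$ depends only on $\eps$ and on an upper bound for the norms $\|a_j\|$.
\end{teo}

Applied to $(a,b,-c)$, the theorem gives $c=uau^*+vbv^*$.

\begin{rem}
Horn's inequalities alone are not enough. Let $a$ and $c/2$ be uniformly distributed on $[0,1]$, where $a$ generates a maximal abelian subalgebra of $\cR$ and $c$ does not. The distributions of $a,a,c$ are those of $a,a,a+a$. But $c=uau^*+vav^*$ would be a case of equality in the triangle inequality for $\|\cdot\|_2$, and would force $uau^*=c/2$.

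On the other hand, strict triples are abundant. Let $\ell(t)=\frac12-t$. Suppose that $a_1+a_2+a_3=0$ and that the three spectra are connected. By \cite[Theorem 0.2]{BCDLT} and \eqref{linear}, for every $s>0$ any operators with eigenvalue functions $\la_{a_j}+s\ell$ form a strict triple.
\end{rem}

The idea of the proof is the following. We minimize a slight perturbation of the size of $e=\sum u_ja_ju_j^*$. If $e\neq0$ at the minimum, the first variation shows that $e$ almost commutes with each summand. Hence a top spectral projection $p$ of $e$ almost reduces all three. The second variation shows that three subspaces of $L^2(\cN)$, determined by the position of $p$ in the three spectra, are almost independent. Independence yields exactly the recursive inequalities that characterize Horn triples. The position of $p$ is thus a Horn triple, and $\tau(pe)\ge0$ contradicts \eqref{strict}. We carry out the first steps in three lemmas, assuming that $\|a_j\|\le1$ and $\tau(a_1+a_2+a_3)=0$.

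\begin{lem}\label{variational}
For every $\kappa>0$ there are unitaries $u_j\in\M$ with
$$
\sum_j\|u_j-1\|_2^2\le\frac2\kappa\,\|a_1+a_2+a_3\|_2^{1/2}
$$
and with the following property. Put $a_j'=u_ja_ju_j^*$, $e=\sum a_j'$ and $\delta=4\kappa\|e\|_2^{3/2}$, and consider the elements $A_j=a_j'\otimes1-1\otimes a_j'$ and $D=e\otimes1-1\otimes e$ of $\cN$. If $e\ne0$, then $\|[e,a_j']\|\le\delta$ for each $j$, and for all $\xi_1,\xi_2,\xi_3\in L^2(\cN)$
\begin{equation}\label{hessian}
\sum_j\re\langle A_j\xi_j,D\xi_j\rangle\le\Big\|\sum_jA_j\xi_j\Big\|^2+\delta\sum_j\|\xi_j\|^2 .
\end{equation}
\end{lem}

\begin{proof}
On triples of unitaries consider the complete bounded metric given by $d(u,v)^2=\sum\|u_j-v_j\|_2^2$, and the continuous function $\phi(u)=\|\sum u_ja_ju_j^*\|_2^{1/2}$. We follow the construction of \cite{BP}. Put $u^0=(1,1,1)$ and $\phi_0=\phi+\frac\kappa2d(\cdot,u^0)^2$. Recursively, choose $u^{k+1}$ with
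$$
\phi_k(u^{k+1})\le\min\{\phi_k(u^k),\ \inf\phi_k+8^{-k}\},
$$
and put $\phi_{k+1}=\phi_k+2^{-k-2}\kappa\,d(\cdot,u^{k+1})^2$. For $k\ge1$,
$$
2^{-k-1}\kappa\,d(u^{k+1},u^k)^2=\phi_k(u^{k+1})-\phi_{k-1}(u^{k+1})\le\phi_{k-1}(u^k)-\inf\phi_{k-1}\le8^{1-k}.
$$
So $u^k$ converges to some $u$. The $\phi_k$ converge uniformly to a function $\phi_\infty$, which attains its minimum at $u$, and $\phi_\infty(u)\le\phi(u^0)$. This gives the bound on $d(u,u^0)$. Expanding the squares, we find $y_j\in\M$ with $\|y_j\|\le\kappa$ and
$$
\phi_\infty(v)=\phi(v)-2\re\sum_j\tau(v_jy_j)+\text{constant}.
$$

Suppose that $F=\|e\|_2>0$. For Hermitian $x_j\in\M$, put
$$
G(t)=\Big\|\sum_je^{itx_j}a_j'e^{-itx_j}\Big\|_2^2 .
$$
By concavity $G^{1/4}\le F^{1/2}+\frac14F^{-3/2}(G-F^2)$, with equality at $t=0$. Therefore
$$
G(t)-8F^{3/2}\re\sum_j\tau(e^{itx_j}u_jy_j)
$$
has a minimum at $t=0$. The coefficient of $t$ in $G$ is $2\sum\tau(x_j\,i[a_j',e])$. Hence $|\tau(x\,i[a_j',e])|\le\delta\,\tau(|x|)$ for all Hermitian $x$, that is, $\|[e,a_j']\|\le\delta$. The coefficient of $t^2$ in $G$ is
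$$
\Big\|\sum_j[a_j',x_j]\Big\|_2^2-\sum_j\re\big\langle[a_j',x_j],[e,x_j]\big\rangle,
$$
and it must be at least $-\delta\sum\|x_j\|_2^2$.

Let $Z$ be the self-adjoint $3\times3$ matrix over $\M\odot\M^{\rm op}$ obtained from $(A_jA_k)_{j,k}$ by adding $\delta-\frac12(A_jD+DA_j)$ to the $j$-th diagonal entry. We have shown that $\langle Zx,x\rangle\ge0$ for Hermitian triples $x$ in $L^2(\M)^3$. Since $Z$ maps Hermitian triples to Hermitian triples, it is positive on all of $L^2(\M)^3$. Lemma \ref{coarse} gives \eqref{hessian}.
\end{proof}

The next lemma selects a spectral cut with small boundary, in the spirit of Connes' trick \cite{C}.

\begin{lem}\label{cut}
Let $e\ne0$ be Hermitian with $\tau(e)=0$, let $0<\eta\le1$, and put $h=\eta\|e\|_2/6$. After replacing $e$ by $-e$ if necessary, there is a real $s$ such that $p=E_e((s+h,\infty))$ and $q=E_e((-\infty,s-h])$ satisfy
$$
0<\tau(p)\le\tfrac12\le\tau(q),\qquad\tau(1-p-q)\le\eta\,\tau(p).
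$$
\end{lem}

\begin{proof}
Let $s_0$ be a median of $\mu_e$. As $\|e-s_0\|_2\ge\|e\|_2$, we may assume that $\|(e-s_0)_+\|_2^2\ge\frac12\|e\|_2^2$. Put $N_k=\mu_e((s_0+2kh,\infty))$, so that $N_0\le\frac12$. It suffices to find $k\geq0$ with $N_{k+1}>0$ and $N_k\le(1+\eta)N_{k+1}$, and to take $s=s_0+(2k+1)h$. If there were no such $k$, we would have $N_k\le\frac12(1+\eta)^{-k}$ for all $k$. Then
$$
\|(e-s_0)_+\|_2^2\le4h^2\sum_{k\ge0}(2k+1)N_k\le16h^2/\eta^2<\tfrac12\|e\|_2^2 ,
$$
a contradiction.
\end{proof}

\begin{lem}\label{independent}
Given $\eta,\sigma\in(0,1]$, there is $\kappa>0$, depending only on them, with the following property. Let $a_j'$, $A_j$ and $e\ne0$ satisfy the conclusions of Lemma \ref{variational}, and let $p,q$ be given by Lemma \ref{cut}. Put $P=p\otimes q$ and $Q_j=E_{PA_jP}((\sigma,\infty))$. Then $\|pa_j'q\|\le\sigma$, and for every projection $p'\le p$
\begin{equation}\label{count}
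\sum_j\hat\tau\big(Q_j\wedge(p'\otimes q)\big)\le\big(\tau(p')+3\eta\,\tau(p)\big)\tau(q).
\end{equation}
\end{lem}

\begin{proof}
Since $\|e\|_2\le3$, we have $\delta/h\le42\kappa/\eta$, while $\delta^2/h^3$ is an absolute constant times $\kappa^2/\eta^3$. Choose $\kappa$ so that
\begin{equation}\label{kappa}
\delta/h+6\delta^2/h^3<\sigma .
\end{equation}
Then \eqref{sylv} gives $\|pa_j'q\|\le\delta/2h\le\sigma$. Put $\tilde p=E_e((s,\infty))$ and $\tilde P=\tilde p\otimes(1-\tilde p)$, so that $\tilde P\ge P$. Lemma \ref{cut} and \eqref{sylv} give
\begin{equation}\label{leak}
\hat\tau(\tilde P-P)\le3\eta\,\hat\tau(P),\qquad\|(1-\tilde P)A_jP\|\le2\delta/h .
\end{equation}

Fix $j$, and work in $Q_j\cN Q_j$ with $B_j=Q_jA_jQ_j\ge\sigma$ and $D_j=Q_jDQ_j\ge2h$. As $P$ commutes with $D$, and $Q_j$ with $PA_jP$, we have $[B_j,D_j]=Q_j[A_j,D]Q_j$. This has norm at most $2\delta$. For $X=B_j^{1/2}$ and $Y=[X,D_j]$ we have $XY+YX=[B_j,D_j]$, so $\|Y\|\le\delta/\sqrt\sigma$ by \eqref{sylv}. Hence, for $\xi\in Q_jL^2(\cN)$,
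\begin{align*}
\re\langle A_j\xi,D\xi\rangle&=\re\langle B_j\xi,D_j\xi\rangle=\langle X\xi,D_jX\xi\rangle+\re\langle X\xi,Y\xi\rangle\\
&\ge(2h-\delta/\sigma)\|X\xi\|^2\ge(2h\sigma-\delta)\|\xi\|^2 .
\end{align*}

We claim that the map $(\xi_j)\mapsto\tilde P\sum A_j\xi_j$ is injective on $\bigoplus Q_jL^2(\cN)$. For a vector in its kernel, \eqref{leak} gives $\|\sum A_j\xi_j\|^2\le12(\delta/h)^2\sum\|\xi_j\|^2$. If the vector is non-zero, \eqref{hessian} yields $2h\sigma-\delta\le12(\delta/h)^2+\delta$, contrary to \eqref{kappa}. This proves the claim.

Now let $Q_j'=Q_j\wedge(p'\otimes q)$. By the claim, the row operator with entries $\tilde PA_jB_j^{-1}Q_j'$ is injective on $\bigoplus Q_j'L^2(\cN)$. Since $PA_jB_j^{-1}Q_j'=Q_j'$, its range projection is dominated by $p'\otimes q+(\tilde P-P)$. Polar decomposition in $M_3(\cN)$ and \eqref{leak} give \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
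After scaling and decreasing $\eps$, we may assume that $\|a_j\|\le1$. Fix an integer $m>20/\eps$, put $\sigma=\eps/20$ and $\eta=m^{-2}$, and take $\kappa$ from Lemma \ref{independent}. Let $u_j$ be given by Lemma \ref{variational}. It is enough to prove that $e=0$.

Suppose that $e\ne0$, and write $a_j$ for $a_j'$. The commutator bound and the operator inequality \eqref{hessian} persist if $\M$ is enlarged to $\M\,\overline\otimes\,\cR$, and also if all the $a_j$ change sign. So we may assume that $\M$ is of type II$_1$, and that Lemma \ref{cut} applies to $e$ itself. Put $b_j=pa_jp$ and $c_j=qa_jq$. Then $PA_jP=b_j\otimes q-p\otimes c_j$.

Choose projections $f_{j,1}\le\dots\le f_{j,m}=p$ commuting with $b_j$, with $\tau(f_{j,l})=\frac lm\tau(p)$, and numbers $1\ge\beta_{j,1}\ge\dots\ge\beta_{j,m}\ge-1$, such that $b_j\ge\beta_{j,l}$ on $f_{j,l}$ and $b_j\le\beta_{j,l}$ on $p-f_{j,l}$. Then
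$$
\frac{\tau(b_j)}{\tau(p)}\le\frac1m\sum_l\beta_{j,l}+\frac2m .
$$
Since $p$ is a top spectral projection of $e$ and $\tau(e)=0$, we have $\sum\tau(b_j)=\tau(pe)\ge0$. Thus
\begin{equation}\label{slope}
\frac1m\sum_{j,l}\beta_{j,l}\ge-\frac6m .
\end{equation}
Let $g_{j,l}\le q$ be the spectral projection of $c_j\in q\M q$ for $(-\infty,\beta_{j,l}-2\sigma]$, and put $\gamma_{j,l}=\tau(g_{j,l})/\tau(q)$. Both are non-increasing in $l$, and $f_{j,l}\otimes g_{j,l}\le Q_j$.

\medskip
\noindent\textbf{Claim:} if $(J_1,J_2,J_3)$ is a simple Horn triple of $d$-element subsets of $\{1,\dots,m\}$, then
$$
\sum_j\sum_{k\in J_j}\gamma_{j,k}\le d\,(1+3/m).
$$

Apply Theorem \ref{bcdlt} in $p\M p$ to the three flags $(f_{j,l})_l$. It gives $p'\le p$ with $\tau(p')=\frac dm\tau(p)$. Fix $j$, write $J_j=\{k_1<\dots<k_d\}$, and put $g_{j,k_{d+1}}=0$. The projection
$$
\sum_{t=1}^d(p'\wedge f_{j,k_t})\otimes(g_{j,k_t}-g_{j,k_{t+1}})
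$$
is dominated by $Q_j\wedge(p'\otimes q)$. As $\tau(p'\wedge f_{j,k_t})\ge\frac tm\tau(p)$, summation by parts shows that its trace is at least $\frac1m\tau(p)\tau(q)\sum_{k\in J_j}\gamma_{j,k}$. By \eqref{count}, the sum in the claim is at most $d+3m\eta=d+3/m$. This proves the claim.

\medskip
Let $n=\lceil m/\tau(p)\rceil$. Then $n\ge2m$ and $\tau(p)-1/m\le m/n\le\tau(p)$. Define
$$
\nu_{j,l}=\Big\lfloor\frac{(n-m)\gamma_{j,l}}{1+3/m}\Big\rfloor,\qquad i_{j,l}=n-m+l-\nu_{j,l}.
$$
For each $j$, the $i_{j,l}$ increase strictly with $l$ and form a subset $I_j$ of $\{1,\dots,n\}$. By the claim and Theorem \ref{belkale}, $(I_1,I_2,I_3)$ is a Horn triple, with $r=m\le n/2$ and $n\geq1/\eps$.

It remains to locate it in the three spectra. Put $f=f_{j,l}+(q-g_{j,l})$. Since $\|pa_jq\|\le\sigma$, we have $fa_jf\ge(\beta_{j,l}-3\sigma)f$. Also $\nu_{j,l}/(n-m)\ge\gamma_{j,l}-4/m$ and $\tau(q)\ge1-\tau(p)-\eta$. Therefore
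\begin{align*}
\frac{i_{j,l}}n&=\Big(1-\frac mn\Big)\Big(1-\frac{\nu_{j,l}}{n-m}\Big)+\frac ln\\
&\le(1-\tau(p))(1-\gamma_{j,l})+\frac lm\tau(p)+\frac5m\ \le\ \tau(f)+\frac6m\ <\ \tau(f)+\eps .
\end{align*}
By \eqref{minmax}, $\la_{a_j}(i_{j,l}/n-\eps)\ge\beta_{j,l}-3\sigma$. Together with \eqref{slope}, this shows that the left side of \eqref{strict} is at least $-6/m-9\sigma>-\eps$. This contradiction ends the proof.
\end{proof}

\section{Exact Thompson-type formulae in a II$_1$ factor}\label{finite}

By Theorem \ref{main}, the identity \eqref{exact} holds as soon as there is a Hermitian $z$ with $e^{iz}=e^{ia}e^{ib}$ for which $(a,b,-z)$ is strict. We show that such a logarithm exists generically.

\begin{teo}\label{generic}
Let $\M$ be an embeddable II$_1$ factor, and let $K>\pi/2$. Give the set of Hermitian pairs $(a,b)$ with $\|a\|,\|b\|\le K$ the topology of $\|\cdot\|_2$. Then this set has an open dense subset on which
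$$
e^{ia}e^{ib}=e^{i(uau^*+vbv^*)}
$$
for some unitaries $u,v\in\M$, depending on $(a,b)$.
\end{teo}

We need two lemmas on distributions. Fix $K\le L<2K$, and put $K_1=K_2=K$ and $K_3=L$. Consider triples $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of positive measures on the line with a common mass $|\alpha|$. Call $\alpha$ \emph{matricial} if it is a non-negative multiple of a weak limit of eigenvalue distributions of Hermitian matrices $X_j$ with $X_1+X_2+X_3=0$ and $\|X_j\|\le K_j$. By taking direct sums and padding with zeros, we may prescribe the sizes of these matrices to be any sequence tending to infinity.

Choose vectors $v_j\in\mathbb R^3$ of lengths $K_j$ with sum zero. If $\omega$ is uniformly distributed on the unit sphere, then $\langle v_j,\omega\rangle$ has the uniform distribution $\upsilon_j$ on $[-K_j,K_j]$. Diagonal matrices therefore show that $\upsilon=(\upsilon_1,\upsilon_2,\upsilon_3)$ is matricial. Finally, define the bi-additive form
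$$
\iota(\alpha,\beta)=\sum_j(\alpha_j\times\beta_j)\{(s,t):s>t\}-|\alpha||\beta| .
$$

\begin{lem}\label{form}
Let $\alpha,\beta$ be matricial, and put $c=1-L/2K>0$.
\begin{enumerate}
\item If $\alpha_1$ or $\beta_1$ has no atoms, then $\iota(\alpha,\beta)\ge0$.
\item Both $\iota(\alpha,\upsilon)$ and $\iota(\upsilon,\alpha)$ are at least $c|\alpha|$.
\item If $\alpha+\beta=\theta\upsilon$ with $\theta>0$, then $\iota(\alpha,\beta)\ge c|\alpha||\beta|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that both masses are $1$. If $X_j$ and $Y_j$ are approximating matrices, the matrices $T_j=X_j\otimes1-1\otimes Y_j$ have sum zero. For $s>0$, the spectral subspaces on which $T_1\le-3s$, $T_2\le s$ and $T_3\le s$ have trivial intersection. So their normalized codimensions add up to at least $1$. Pass to the limit, let $s\to0$, and use that $\alpha_1\times\beta_1$ does not charge the diagonal.

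(2) The first moments $\bar\alpha_j=\int t\,d\alpha_j$ have sum zero, and $\upsilon_j$ has distribution function $\frac12+t/2K_j$. Hence the two quantities are
$$
\frac{|\alpha|}2\mp\Big(\frac12-c\Big)\frac{\bar\alpha_3}L .
$$
Now use $|\bar\alpha_3|\le L|\alpha|$ and $c\le\frac12$.

(3) Here $\alpha$ has no atoms, so $\iota(\alpha,\alpha)=|\alpha|^2/2$. Thus
$$
\iota(\alpha,\beta)=\theta\,\iota(\alpha,\upsilon)-\frac{|\alpha|^2}2=\frac{|\alpha||\beta|}2-\Big(\frac12-c\Big)\frac{\theta\bar\alpha_3}L .
$$
Since $\alpha_3\le\theta\upsilon_3$, the number $|\bar\alpha_3|$ is largest when $\alpha_3$ fills one end of $[-L,L]$. This gives $\theta|\bar\alpha_3|\le L|\alpha||\beta|$.
\end{proof}

\begin{lem}\label{mixture}
Let $\alpha$ be matricial, with $|\alpha|=1$ and $\alpha_1$ without atoms. For $0<\theta<1$, the distributions $(1-\theta)\alpha+\theta\upsilon$ form a strict triple.
\end{lem}

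\begin{proof}
The $j$-th distribution has support $[-K_j,K_j]$. So its eigenvalue function $\varphi_j$ extends continuously to $[0,1]$, with end values $\pm K_j$. The hypotheses are invariant under a change of sign. If the lemma fails, we may therefore assume that there is a sequence of Horn triples, with $n\to\infty$ and $r\le n/2$, along which
$$
\sum_j\sum_{i\in I_j}\varphi_j(i/n)\ge-o(r).
$$
Take $n\times n$ matrices $X_j=X_j'\oplus X_j''$ with sum zero and $\|X_j\|\le K_j$, whose two blocks approximate $(1-\theta)\alpha$ and $\theta\upsilon$. By monotonicity and the continuity of $\varphi_j$, we have $\max_i|\la_i(X_j)-\varphi_j(i/n)|\to0$.

Form the flag of $X_j$ from eigenvectors that lie in one block or the other. The intersection of the three Schubert varieties is non-empty, compact, and invariant under the maps $1\oplus t$, $t>0$. Letting $t\to0$, we find in it the range of a projection $p=p'\oplus p''$. Put $q=1-p=q'\oplus q''$.

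By the minimax principle, the ordered eigenvalues of the compression $pX_jp$ dominate $(\la_i(X_j))_{i\in I_j}$. Those of $qX_jq$ are dominated by $(\la_k(X_j))_{k\notin I_j}$. The compressions have sum zero. So in each case the sum of all the discrepancies is $-\sum_j\sum_{i\in I_j}\la_i(X_j)$, which is $o(r)$.

Pass to a subsequence along which $r/n\to\rho$, and the normalized distributions of the two compressions converge to matricial triples $\beta$ and $\gamma$. These are also the limit distributions of the eigenvalues with indices in $I_j$ and outside $I_j$, respectively. Hence
$$
\rho\beta+(1-\rho)\gamma=(1-\theta)\alpha+\theta\upsilon .
$$
By \eqref{codim}, there are at most $r(n-r)$ choices of $j$, $i\in I_j$ and $k\notin I_j$ with $\la_i(X_j)>\la_k(X_j)$. As the set $\{s>t\}$ is open, it follows that
\begin{equation}\label{nonpos}
\iota(\beta,\gamma)\le0 .
\end{equation}

If $\rho=0$, then $\gamma=(1-\theta)\alpha+\theta\upsilon$. Lemma \ref{form} gives $\iota(\beta,\gamma)\ge c\theta$, contrary to \eqref{nonpos}.

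Suppose that $\rho>0$. Along a further subsequence, the two blocks give decompositions $\rho\beta=\beta'+\beta''$ and $(1-\rho)\gamma=\gamma'+\gamma''$ into matricial triples. Comparing second moments shows that $\frac1n\operatorname{Tr}|pX_jq|^2\to0$. Hence $\beta'+\gamma'=(1-\theta)\alpha$ and $\beta''+\gamma''=\theta\upsilon$. In particular, none of the four first components has atoms. By Lemma \ref{form}(1) and \eqref{nonpos}, $\iota$ vanishes on each of the four pairs $(\beta',\gamma')$, $(\beta',\gamma'')$, $(\beta'',\gamma')$ and $(\beta'',\gamma'')$. By Lemma \ref{form}(3), either $\beta''=0$ or $\gamma''=0$. In the first case $\iota(\beta',\gamma'')=\theta\,\iota(\beta',\upsilon)\ge c\theta\rho$. In the second, $\iota(\beta'',\gamma')\ge c\theta(1-\rho)$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
It is enough to approximate pairs with $\|a\|,\|b\|\le K'$, for $0<K'<K$, by interior points of the set where \eqref{exact} holds. Fix $L$ with $\max\{2K',K,\pi\}<L<2K$, and a small $\theta>0$.

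Take a projection $f$ of trace $1-\theta$, and put $b_1=fbf$. Choose a Hermitian $a_1\in f\M f$ whose distribution has no atoms, with $\|a_1\|\le K'$ and $\|a_1-faf\|\le\theta$. As in \cite[Theorem 4.4]{ALV}, apply Thompson's theorem to matricial approximations $A_k,B_k$ of $a_1,b_1$. This gives $Z_k=U_kA_kU_k^*+V_kB_kV_k^*$ with $e^{iZ_k}=e^{iA_k}e^{iB_k}$. Let $\nu^0$ be a limit point of the distributions of $Z_k$. Its image under $t\mapsto e^{it}$ is the distribution of $e^{ia_1}e^{ib_1}$ in $f\M f$. The triple $\alpha$ formed by $\mu_{a_1}$, $\mu_{b_1}$ and the reflection of $\nu^0$ is matricial.

In $(1-f)\M(1-f)$ choose commuting $a_2,b_2$ with the joint distribution of $\langle v_1,\omega\rangle$ and $\langle v_2,\omega\rangle$. Put
$$
a'=a_1+a_2,\qquad b'=b_1+b_2,\qquad w=e^{ia'}e^{ib'},\qquad\nu=(1-\theta)\nu^0+\theta\upsilon_3 .
$$
The pair $(a',b')$ has norms at most $K$, and it tends to $(a,b)$ as $\theta\to0$. The image of $\nu$ on the circle is $\mu_w$. By Lemma \ref{mixture}, $\mu_{a'}$, $\mu_{b'}$ and the reflection of $\nu$ form a strict triple.

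To see that $(a',b')$ is an interior point, let $(x_k,y_k)\to(a',b')$ with $\|x_k\|,\|y_k\|\le K$. Put $w_k=e^{ix_k}e^{iy_k}$, so that $\mu_{w_k}\to\mu_w$ weakly. We shall construct Hermitian $z_k$ such that, for large $k$,
\begin{equation}\label{logs}
e^{iz_k}=w_k,\quad\tau(z_k)=\tau(x_k+y_k),\quad\mu_{z_k}\to\nu,\quad\limsup\|z_k\|\le L .
\end{equation}
We work in a diffuse abelian von Neumann algebra containing $w_k$. Divide the circle into short arcs $\Gamma$ whose endpoints are not atoms of $\mu_w$. Each has $\mu_w(\Gamma)>0$, because $L>\pi$. Split $E_{w_k}(\Gamma)$ into projections indexed by the intervals $J$ lying over $\Gamma$, with traces $\mu_{w_k}(\Gamma)\nu(J)/\mu_w(\Gamma)$. On the piece indexed by $J$, let $z_k$ be the argument of $w_k$ with values in $J$. If the mesh tends to zero slowly enough with $k$, we obtain all of \eqref{logs} except the trace identity, which holds up to an error $t_k\to0$.

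To remove this error, add $2\pi$ to $z_k$ on a projection of trace $|t_k|/2\pi$ under $E_{z_k}((-L,L-2\pi))$, or subtract $2\pi$ on one under $E_{z_k}((2\pi-L,L))$, according to the sign needed. This is possible for large $k$, since $\nu\ge\theta\upsilon_3$ and $L>\pi$. Now \eqref{logs} holds.

The limit distributions have supports $[-K,K]$, $[-K,K]$ and $[-L,L]$. With the norm bounds, this implies that the eigenvalue functions of $\pm x_k$, $\pm y_k$ and $\pm z_k$ converge uniformly. Hence $(x_k,y_k,-z_k)$ is strict for large $k$. Theorem \ref{main} gives unitaries with $z_k=ux_ku^*+vy_kv^*$, which concludes the proof.
\end{proof}

Embeddability was used only to obtain the measure $\nu^0$. It is not needed when a strict logarithm can be written down directly.

\begin{cor}\label{wide}
Let $a,b$ be Hermitian elements of any II$_1$ factor $\M$. Suppose that their spectra are connected, and that their distributions have densities bounded by $1/(9\pi)$. Then every unitary of $\M$, and in particular $e^{ia}e^{ib}$, equals $e^{i(uau^*+vbv^*)}$ for some unitaries $u,v\in\M$.
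\end{cor}

\begin{proof}
With $\ell(t)=\frac12-t$, the hypotheses say that $\la_a=9\pi\ell+\varphi$ and $\la_b=9\pi\ell+\psi$, where $\varphi,\psi$ are continuous and non-increasing. Given a unitary $w$, work in a diffuse abelian von Neumann algebra containing it. Choose there $x$ with $\la_x=9\pi\ell+\varphi+\psi$, and $z_0$ with $e^{iz_0}=w$ and $x-2\pi\le z_0\le x$. Adding $2\pi$ on a suitable projection gives $z$ with $e^{iz}=w$, $\|z-x\|\le2\pi$ and $\tau(z)=\tau(x)=\tau(a+b)$.

Apply \eqref{horn} to the diagonal matrices that sample $\pm\varphi$, $\pm\psi$ and $\mp(\varphi+\psi)$, and apply \eqref{linear} to the terms in $\ell$. For $(a,b,-z)$, the left side of \eqref{strict} is then at most $-9\pi/4+2\pi+o(1)$ as $\eps\to0$, uniformly in the Horn triple. So $(a,b,-z)$ is strict, and Theorem \ref{main} applies.
\end{proof}

For example, if $a$ and $b$ are semicircular, with an arbitrary joint distribution, then \eqref{exact} holds for $(ta,tb)$ for all large $t$.

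\appendix

\section{Brief review of Horn triples}\label{app}

We refer to \cite{F} for background. Let $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, and let $F_1\subset\dots\subset F_n$ be a complete flag in $\mathbb C^n$. The associated Schubert variety consists of the $r$-dimensional subspaces $V$ with $\dim(V\cap F_{i_l})\ge l$ for all $l$. Its codimension is
$$
\operatorname{cd}(I)=\sum_l(n-r+l-i_l)=\#\{(i,k):\ i\in I,\ k\notin I,\ i<k\}.
$$
We call $(I_1,I_2,I_3)$ a \emph{Horn triple} if the three sets have the same size $r\geq1$ and the product of their Schubert classes is non-zero. We call it \emph{simple} if this product is the class of a point; this includes the case $r=n$.

For a Horn triple, the three Schubert varieties meet for any choice of the flags. Using flags of eigenvectors, one obtains Horn's inequality
\begin{equation}\label{horn}
\sum_j\sum_{i\in I_j}\la_i(X_j)\le0
\end{equation}
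for Hermitian matrices with $X_1+X_2+X_3=0$. A Horn triple also satisfies
\begin{equation}\label{codim}
\sum_j\operatorname{cd}(I_j)\le r(n-r).
\end{equation}
For $\ell(t)=\frac12-t$, a direct computation from \eqref{codim} gives
\begin{equation}\label{linear}
\frac1r\sum_j\sum_{i\in I_j}\ell(i/n)\le-\frac{n-r}{2n}.
\end{equation}

Horn triples are characterized recursively. We use the following form of this fact.

\begin{teo}[Belkale {\cite[Theorem 0.1]{Be}}]\label{belkale}
The sets $I_j=\{i_{j,1}<\dots<i_{j,m}\}\subset\{1,\dots,n\}$ form a Horn triple if and only if
$$
\sum_j\sum_{k\in J_j}(n-m+k-i_{j,k})\le d(n-m)
$$
for all $1\le d\le m$ and all simple Horn triples $(J_1,J_2,J_3)$ of $d$-element subsets of $\{1,\dots,m\}$.
\end{teo}

For simple triples, the intersection property holds in every finite factor.

\begin{teo}[Bercovici, Collins, Dykema, Li, Timotin {\cite[Theorem 0.4]{BCDLT}}]\label{bcdlt}
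Let $(J_1,J_2,J_3)$ be a simple Horn triple of $d$-element subsets of $\{1,\dots,m\}$. For $j=1,2,3$, let $f_{j,1}\le\dots\le f_{j,m}=1$ be projections in a finite factor, with $\tau(f_{j,l})=l/m$. Then there is a projection $p'$ with $\tau(p')=d/m$ such that $\tau(p'\wedge f_{j,k})\ge t/m$ whenever $k$ is the $t$-th smallest element of $J_j$.
\end{teo}

\end{document}
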